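# Linear embeddings of the residual designs of AG₂(3,4), without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tonchev showed by computer that the linear embeddings of residual designs, starting from AG₂(3,4), produce the two Harada–Lam–Tonchev counterexamples to Hamada's conjecture. We give a short proof by hand. Each polynomial f of degree at most 3 over GF(4) defines a design of 2-rank 16. Its isomorphism type depends only on whether f is affine, quadratic or cubic, and re-embedding a residual design amounts to changing one value of f. The same argument shows that no new design arises from AGₙ₋₁(n,4) for n ≥ 4, which answers a question of Tonchev.

## 1. Introduction

Incidence matrices have rows indexed by points and columns indexed by blocks. Ranks are over GF(2), except in §6.4.

The *residual design* $D_B$ is obtained from a design $D$ by deleting the block $B$ and its points. A *linear embedding* of $R=D_B$ is a design $E$ with the parameters of $D$ that has a residual design isomorphic to $R$ and satisfies $\operatorname{rank}E=\operatorname{rank}R+1$.

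A 2-(64,16,5) design has 84 blocks, with 21 through each point. It is *affine resolvable* if its blocks split into parallel classes and non-parallel blocks meet in 4 points. A block is then *good* if its nonempty intersections with the other blocks form four copies of an affine plane of order 4. The classical example is the design $AG_2(3,4)$ of planes in $AG(3,4)$. All its blocks are good, and they are equivalent under automorphisms.

The main result of Tonchev [7, Theorem 4.3] is the following.

**Theorem 1.** *There are affine resolvable 2-(64,16,5) designs $E_1$ and $E_2$ of rank 16, not isomorphic to $AG_2(3,4)$, with full automorphism groups of orders 92160 and 368640. The good blocks of $E_1$ form two orbits, of lengths 1 and 3. Those of $E_2$ form one orbit, of length 4. Each residual design below has exactly two linear embeddings up to isomorphism.*

| Design | Deleted block | Linear embeddings |
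|---|---|---|
| $AG_2(3,4)$ | any block | $AG_2(3,4)$, $E_1$ |
| $E_1$ | the fixed good block | $AG_2(3,4)$, $E_1$ |
| $E_1$ | any other good block | $E_1$, $E_2$ |
| $E_2$ | any good block | $E_1$, $E_2$ |

*Moreover, $E_1$ and $E_2$ are the designs of nets No. 20 and No. 36 in [3], and $E_2$ is the spread design of [5].*

**Previous work.** Harada, Lam and Tonchev [3] found $E_1$ and $E_2$ in a computer enumeration of symmetric nets. These designs contradict the uniqueness part of Hamada's conjecture [2]. Mavron, McDonough and Tonchev [5] obtained one of them again by computing with line spreads of $PG(5,2)$.

The only proof of Theorem 1 that I know of is the one in [7]. It uses Hamada's rank formula and a necessary condition derived from majority-logic decoding. It then relies on a computer to find the resolutions and weight distributions of two structures, test 3876 candidate rows for each, decide isomorphisms and compute automorphism groups.

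**What is new.**

- Sections 2–5 prove the existence, ranks, group orders and classification from one identity over GF(4) and linear algebra. No computation or result of [2, 3, 5, 7] is used.
- The search in [7] assumes that the embedding design is affine resolvable and that the restored block is good. Section 5 does not assume goodness, and §6.1 also removes resolvability.
- Section 6.3 settles the question in [7, §4] about higher dimensions.

The last sentence of Theorem 1 refers to entries in published lists, so it necessarily depends on those lists. Section 6.2 makes the identification. Section 6.4 gives short proofs of the two general criteria of [7], although we do not need them.

Three ideas are borrowed. Writing incidence vectors as polynomial functions is classical [1, Chapter 5]. Altering a geometric design inside a hyperplane is a known device, used for example in [4]. The observation behind (5) below is from [7].

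## 2. One family of designs

Let $F=GF(4)=\{0,1,\omega,\omega^2\}$. Put $\bar t=t^2$, $N(t)=t^3$ and $\operatorname{Tr}(t)=t+\bar t$. Write $[\,\cdot\,]$ for an indicator with values in GF(2). Since $[t=0]=1+N(t)$ and $N(s+t)=N(s)+N(t)+\operatorname{Tr}(s\bar t)$, we have

$$[t=u]+[t=u+h]=N(h)+\operatorname{Tr}(\bar hu)+\operatorname{Tr}(\bar ht)\qquad(t,u,h\in F).\tag{1}$$

Give $F^5$ the Hermitian product $\langle u,v\rangle=\sum u_i\bar v_i$, and let

$$H=\{(x,\;y,\;x+y,\;x+\omega y,\;x+\omega^2y):x,y\in F\},\qquad e=(0,0,1,\omega^2,\omega).$$

The code $H$ is the simplex code, or shortened hexacode. We use three elementary facts.

**(H1)** Any two coordinates take each pair of values exactly once on $H$. Every nonzero word has exactly one zero coordinate. Hence the vectors $(N(h_i))_i$, $h\in H$, span the even-weight subspace of $GF(2)^5$.

**(H2)** The space $K=H^\perp$ equals $H\oplus Fe$, as one checks on generators. By (H1), $K$ has no nonzero word of weight at most 2. So a word of $K$ is a linear function of any three of its coordinates.

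**(H3)** Up to scalars, the five coordinates are all the nonzero linear forms on $H$. So each linear automorphism of $H$ is induced by exactly one monomial matrix. These $|GL(2,4)|=180$ matrices form a group $\mathcal M$. They preserve the Hermitian product, and hence $K$.

Identify functions $f:F\to F$ with polynomials of degree at most 3. Define the design $D_f$ to have point set

$$X_f=\{(z,u):z\in F,\ u\in H+f(z)e\}.$$

Its blocks are the four *layers* $L_s=\{z=s\}$ and the 80 sets

$$B(i,c,d)=\{(z,u)\in X_f:u_i=cz+d\}\qquad(1\le i\le5,\ c,d\in F).$$

The 16 blocks with a given $i$ form a *family*.

Every block has 16 points. Two points in different layers lie in exactly one common block of each family. Two points in the same layer agree in exactly one coordinate $u_i$, so they share that layer and four blocks of family $i$. Thus $D_f$ is a 2-(64,16,5) design.

The layers form a parallel class, and so do the four blocks with given $(i,c)$. Blocks of different families meet in one point of each layer. Any other two non-parallel blocks meet in a *line* $\{z=s,\ u_i=t\}$, which has four points. So $D_f$ is affine resolvable. In the coordinates $(x,y,z)$, we see that $D_0=AG_2(3,4)$.

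## 3. The rank

Let $W$ be the space of binary vectors that vanish on the layers and whose entry at $B(i,c,d)$ is

$$\varepsilon_i+\operatorname{Tr}(\bar a_ic+\bar b_id),\qquad\text{where } a,b\in H,\quad \varepsilon\in GF(2)^5,\quad \textstyle\sum\varepsilon_i=0 .$$

On family $i$, such a vector is a GF(2)-affine function of $(c,d)$. It therefore has weight 0, 8 or 16 there, and it determines $\varepsilon_i,a_i,b_i$. In particular, $\dim W=4+4+4=12$.

**Lemma 2.** *Consider the span of the rows belonging to $k\ge2$ layers of $D_f$. Its vectors that vanish on all layer columns form exactly $W$, and its dimension is $12+k$.*

*Proof.* A sum of rows vanishes on the layer columns exactly when it uses an even number of rows from each layer. So it suffices to show that the sums of two rows from the same layer span $W$.

By (1), the sum of the rows of $(z,u)$ and $(z,u+h)$ has at $B(i,c,d)$ the entry

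$$\varepsilon_i+\operatorname{Tr}\big(\bar h_i(cz+d)\big),\qquad \varepsilon_i=N(h_i)+\operatorname{Tr}(\bar h_iu_i).\tag{2}$$

Since $h\in H$ has even weight,

$$\textstyle\sum\varepsilon_i=\operatorname{Tr}\langle u,h\rangle.\tag{3}$$

This is zero because $u\in K$. Thus (2) lies in $W$, with $(a,b)=(\bar zh,h)$.

Adding the vectors (2) for $h$, $\omega h$ and $\omega^2h$ leaves the entry $N(h_i)$. By (H1), these sums span all vectors of $W$ with $a=b=0$. Finally, the pairs $(\bar zh,h)$ for two values of $z$ span $H\times H$. ∎

So every $D_f$ has rank 16, and its residual design at any layer has rank 15.

## 4. Isomorphisms and automorphisms

**Lemma 3.** *The layers of $D_f$ are good. If $\deg f\ge2$, no other block is good.*

*Proof.* The 20 lines in a layer form an affine plane, and each is cut out by four blocks. So the layers are good.

Suppose $B(i,c,d)$ is good, and take $j\neq i$. The intersection with $B(j,0,0)$ has one point $(z,u(z))$ in each layer, and by goodness it lies in a third block. That block belongs to a third family, since points in different layers share only one block of each family. Hence three coordinates of $u(z)$ are affine functions of $z$. By (H2), so is $u(z)$, and therefore so is $f(z)$. ∎

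The maps

$$(z,u)\mapsto(\alpha z+\beta,\ Mu+zv+w)\qquad(\alpha\in F^*,\ \beta\in F,\ M\in\mathcal M,\ v,w\in K)\tag{4}$$

form a group of permutations of $F\times K$. Let $u^*$ be obtained from $u$ by conjugating every coordinate and exchanging the last two. This operation preserves $H$ and fixes $e$. The involution $(z,u)\mapsto(\bar z,u^*)$ normalizes the group (4), and together they generate a group $\Gamma$ of order

$$|\Gamma|=2\cdot12\cdot180\cdot64^2=17694720.$$

The group $\Gamma$ induces all 24 permutations of the values of $z$.

Each element of $\Gamma$ preserves the form of the block equations, so it maps $D_f$ isomorphically onto some $D_g$. The involution conjugates the coefficients of $f$. The maps (4) make an invertible affine substitution in $z$, multiply $f$ by a nonzero scalar, and add an affine function. All such changes occur, and a translation of $z$ removes the quadratic term of a cubic. Hence $\Gamma$ has three orbits on the polynomials:

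- the 16 polynomials of degree at most 1;
- the 48 quadratics;
- the 192 cubics.

**Lemma 4.** *An isomorphism $\varphi:D_f\to D_g$ that takes layers to layers is the restriction of a unique element of $\Gamma$.*

*Proof.* After composing with an element of $\Gamma$, we may assume that $\varphi$ preserves $z$. Two non-layer blocks belong to different families exactly when they meet in every layer. So $\varphi$ maps each family $i$ onto a family $\tau(i)$.

Regard a family as the plane $F^2$ of pairs $(c,d)$. Its blocks through a point $(z,u)$ form the line $cz+d=u_i$. Thus the bijection of $F^2$ induced by $\varphi$ preserves each of four directions of lines, and hence also the fifth. It is therefore a dilatation $(c,d)\mapsto(m_ic+c_i,\ m_id+d_i)$ with $m_i\ne0$.

It follows that coordinate $\tau(i)$ of the image of $(z,u)$ is $m_iu_i+c_iz+d_i$. In other words,

$$\varphi(z,u)=(z,\ Mu+zv+w)$$

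with $M$ monomial and $v,w\in F^5$. Taking differences within a layer gives $MH=H$. Then $MK=K$, so $zv+w\in K$ for all $z$, and $v,w\in K$.

For uniqueness, consider an element of $\Gamma$ that fixes $X_f$ pointwise. It fixes every $z$, so it has the form (4) with $\alpha=1$ and $\beta=0$. Its matrix $M$ fixes $H$ pointwise, so $M=I$ by (H3). Then $v=w=0$. ∎

Define

$$E_1=D_{z^3},\qquad E_2=D_{z^2}.$$

Then $D_f$ is isomorphic to $AG_2(3,4)$, $E_2$ or $E_1$ according as $f$ is affine, quadratic or cubic.

By Lemma 3, neither $E_1$ nor $E_2$ is isomorphic to $AG_2(3,4)$, and all isomorphisms between designs with $\deg f\ge2$ take layers to layers. Lemma 4 now gives $E_1\not\cong E_2$. It also identifies their automorphism groups with stabilizers in $\Gamma$, so

$$|\operatorname{Aut}E_1|=\frac{|\Gamma|}{192}=92160,\qquad|\operatorname{Aut}E_2|=\frac{|\Gamma|}{48}=368640.$$

## 5. The embeddings

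Let $R_\gamma$ be the residual design of $D_{\gamma z^2}$ at $L_0$. The residual design of any $D_f$ at $L_s$ is isomorphic to $R_\gamma$, where **$\gamma$ is the coefficient of $z^2$ in $f(z+s)$**. To see this, translate $s$ to 0, use $z^3=1$ on the remaining layers, and subtract an affine function.

The identity $z^3=1$ also shows that $\theta(z,u)=(z^{-1},z^{-1}u)$ is an automorphism of $R_\gamma$. It exchanges $B(i,c,d)$ and $B(i,d,c)$.

**Proposition 5.** *Up to isomorphism, the linear embeddings of $R_\gamma$ are the designs $D_g$ with*

$$g=\gamma z^2+\kappa(z^3+1),\qquad\kappa\in F.$$

*Proof.* These polynomials agree with $\gamma z^2$ for $z\ne0$, so they give linear embeddings by Lemma 2.

Conversely, let $E$ be a linear embedding with restored block $B$. Call the points of $B$ *new* and the others *old*. Name the other blocks of $E$ as in $R_\gamma$. The three old layers already have 16 points, so each new point lies in 20 of the blocks $B(i,c,d)$. Each of these blocks contains four new points.

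By the rank condition, the old rows span all vectors in the row space of $E$ that vanish at $B$. Lemma 2 therefore gives:

$$\text{the sum of any two new rows lies in }W.\tag{5}$$

*Step 1. In each family, the blocks through a new point are the four with a given $c$ or the four with a given $d$.*

Assume, as in [7], that $E$ is affine resolvable. This is used only here, and §6.1 removes the assumption.

If $c\ne c'$ and $d\ne d'$, then $B(i,c,d)$ and $B(i,c',d')$ share four old points, in the layer $z=(d+d')/(c+c')$. So they share no new point. Thus the blocks of one family through a new point pairwise agree in $c$ or in $d$. They therefore all have the same $c$ or all have the same $d$. This allows at most four blocks in each of the five families, and there are 20 in total.

*Step 2. We may assume that it is always $d$ that is given.*

For constants $s,t$, the function $[c=s]+[d=t]$ has weight 6. By (5), all new points therefore use the same alternative in a given family. Call this the *type* of the family. Applying $\theta$ if necessary, assume that at least three families have type $d$.

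The sum of two new rows then has $a_i=0$ in these three families, so $a=0$ by (H1). In a family of type $c$, identity (1) would now force all 16 new points to have the same value of $c$. They would lie in a common block $B(i,c,d)$, which is impossible. So every family has type $d$.

*Step 3. The new points form a coset of $H$ in $K$.*

Label each new point by the vector $u\in F^5$ for which it lies in $B(i,c,d)$ exactly when $d=u_i$. Distinct points have distinct labels, since they share only five blocks.

For labels $u$ and $u+h$, the sum of the two rows is (2) with $z=0$. By (5) and (3), we get $h\in H$ and $\operatorname{Tr}\langle u,h\rangle=0$. So the 16 labels fill a coset $u+H$, and $\operatorname{Tr}\langle u,h\rangle=0$ for every $h\in H$. As $H$ is closed under scalars, $u\in H^\perp=K$. The coset is therefore $H+\kappa e$ for some $\kappa$, and $E=D_g$. ∎

**Proof of Theorem 1, apart from the identifications in §6.2.** Read off the degree of $g$ in Proposition 5.

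- If $\gamma=0$, the linear embeddings are $AG_2(3,4)$ for $\kappa=0$ and $E_1$ for $\kappa\ne0$.
- If $\gamma\ne0$, they are $E_2$ for $\kappa=0$ and $E_1$ for $\kappa\ne0$.

The coefficient of $z^2$ in $f(z+s)$ is $0$ for $f=0$, is $s$ for $f=z^3$, and is $1$ for $f=z^2$. With Lemma 3, this gives the table.

In $E_1$, the residual design at $L_0$ has different embeddings from those at the other layers, so every automorphism fixes $L_0$. The automorphism $(z,u)\mapsto(\omega z,u)$ cycles the other three layers. In $E_2$, the automorphisms $(z,u)\mapsto(z+\beta,u+\beta^2e)$ are transitive on the layers. The ranks and group orders were found in §§3–4. ∎

## 6. Complements

### 6.1. Resolvability need not be assumed

We prove Step 1 for an arbitrary linear embedding $E$. Let $n_i(P)$ be the number of blocks of family $i$ through a new point $P$. Fix an old line $\ell=\{z=s,\ u_i=t\}$, and suppose that $m$ of these blocks contain it.

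The remaining blocks of family $i$ through $P$ miss $\ell$, and each block of another family meets $\ell$ once. Counting the blocks that join $P$ to the four points of $\ell$ gives

$$4\cdot5=4m+(20-n_i(P)).$$

So $n_i(P)=4m$. If $n_i(P)=4$, no two of the four blocks share an old point, and the argument of Step 1 applies.

It remains to exclude *irregular* families, meaning those where $n_i$ is not constantly 4. The average of $n_i$ over the new points is 4, so some new row vanishes on such a family. By (5), $n_i$ then takes only the values 0, 8 and 16, and at least eight new rows vanish there. Since $\sum_i n_i(P)=20$, the number of irregular families is 0, 2 or 4.

We use the following observation.

> (∗) Two distinct new rows that agree on two families are complementary on two other families, both irregular.

Indeed, their sum has $a=b=0$ by (H1), so it is constant on each family. Its weight is $2(21-5)=32$, so it equals 1 on exactly two families. These are irregular because $4+4\ne16$.

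Suppose there are two irregular families. Take eight rows vanishing on one of them, and fix a regular family. Two of the eight rows share a block of that family. Their sum has weight less than 8 there, so they agree there by (5). This contradicts (∗), as only one irregular family remains.

Suppose there are four. Each new row has total weight 16 on them, so it vanishes on at least two. Since $16>2\binom42$, three rows vanish on the same two. By (∗), these three rows are pairwise complementary on the other two, which is impossible. ∎

### 6.2. Identification with the published designs

We use the following published results, only to attach names to $E_1$ and $E_2$.

- The minimum-weight words in the binary code spanned by the planes of $AG(3,4)$ are the 84 planes [1, Chapter 5].
- Among the binary codes of class-regular symmetric (4,4)-nets, three inequivalent codes have the weight distribution of that code [3]. The two non-geometric ones come from nets No. 20 and No. 36. Their minimum-weight words form designs with groups of orders 92160 and 368640 (numbering and orders as quoted in [7]).
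- The non-geometric spread design of rank 16 in [5] is one of these two designs.

Let $C_f$ be the code spanned by the blocks of $D_f$.

*The code $C_f$ is the code of a class-regular symmetric net.* Keep only families 2 to 5. Two points then share no block if they lie on the same line $\{z=s,\ u_1=t\}$, and they share four blocks otherwise. The translations by $\{h\in H:h_1=0\}$ act regularly on each such line and on each remaining parallel class. So these 64 blocks form a class-regular symmetric (4,4)-net.

The four blocks $B(2,c,cs)$, $c\in F$, sum to the complement of $L_s$, and a parallel class sums to the all-one vector. Thus the net's code contains the layers. A vector in the row space of $D_f$ that vanishes on the net therefore lies in $W$. It vanishes on four families, so it is zero. Hence the net has rank 16, and its code is $C_f$.

*The weight distribution of $C_f$ does not depend on $f$.* Expanding $1+N(u_i+cz+d)$ shows that $C_f$ consists of the functions

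$$\sum_{i\in I}N(u_i)+\operatorname{Tr}\langle u,zv+w\rangle+\psi(z),$$

where $I\subseteq\{1,\dots,5\}$, $v,w\in F^5$ and $\psi:F\to GF(2)$. The sum of all five $N(u_i)$ equals $N(f(z))$, so we may complement $I$ and require $|I|\le2$. Every word then has the same number of representations, and this number is independent of $f$ because $\dim C_f=16$.

Given $I$, use (H1) to choose $e'\in e+H$ vanishing on $I$. The substitution $u=h+f(z)e'$ turns the function into a function on $X_0$ with the same $I,v,w$, and merely permutes the choices of $\psi$. This proves the claim.

Consequently the minimum-weight words of $C_f$ are exactly the blocks of $D_f$. So $E_1$ and $E_2$ are the two designs of [3], and their group orders say which is which.

Finally, $X_{z^2}$ is an elementary abelian group of order 64. The blocks of $E_2$ are the cosets of 21 subgroups of order 16, any two of which meet in 4 elements. Their annihilators form a line spread of $PG(5,2)$, so $E_2$ is a spread design in the sense of [5, 6]. Such designs are point-transitive, whereas $E_1$ has a fixed block. Thus the design of [5] is $E_2$. This completes the proof of Theorem 1. ∎

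### 6.3. Higher dimensions

**Theorem 6.** *For $n\ge4$, every affine resolvable linear embedding of a residual design of $AG_{n-1}(n,4)$ is isomorphic to $AG_{n-1}(n,4)$.*

*Proof.* Put $k=n-1$ and $m=(4^k-1)/3$. Choose representatives of the $m$ projective points of $F^k$. This identifies $F^m$ with the functions $u:F^k\to F$ satisfying $u(\lambda x)=\lambda u(x)$. Let $H$ now be the space of linear forms. With $f=0$, the construction of §2 gives $AG_{n-1}(n,4)$.

Let $S$ be the binary span of the functions $N(h(x))$, $h\in H$. Define $W$ as before, but with the condition $\varepsilon\in S$. The proof of Lemma 2 again shows that sums of two old rows from the same layer span $W$, since in (2) we have $\varepsilon_i=N(u_i+h_i)+N(u_i)$ with $u,h\in H$. So (5) holds.

Step 1 holds because a new point lies on $4m$ blocks besides $B$, and two blocks of one family that share an old point already share $4^{n-2}$ old points. Step 2 holds because a nonzero word of $H$ has only $(m-1)/4<m/2$ zeros. As in Step 3, the new points form a coset $u+H$, now with $\operatorname{Tr}(u\bar h)\in S$ for all $h\in H$. It remains to show that $u\in H$.

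Taking $h=x_j$ and $h=\omega x_j$ shows that $u(x)\bar x_j$ lies in the $F$-span of $S$. It is therefore a linear combination of the monomials $x_a\bar x_b$, which are linearly independent functions. It vanishes when $x_j=0$, so only monomials involving $x_j$ occur. Multiplying by $x_j$ gives

$$u(x)=\ell_j(x)+\sum_{b\ne j}s_{jb}\,x_j^2x_b^2\qquad\text{whenever }x_j\ne0,$$

with $\ell_j$ linear and $s_{jb}\in F$.

On $(F^*)^k$, the monomials with all exponents at most 2 are linearly independent. So these $k$ expressions are the same polynomial. Since $k\ge3$, each term $x_j^2x_b^2$ is absent from the expression for some third index. Hence $u$ is linear. ∎

For $k=2$ there is no third index, and the term $x_1^2x_2^2$ survives. Its vector of values is $e$, which explains why $AG_2(3,4)$ is exceptional.

### 6.4. The two general criteria of [7]

Here ranks and codes are over $GF(p)$, with $p$ prime.

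**Sufficient condition** [7, Theorem 2.2]. *If the code spanned by the blocks of $D$ has minimum weight $|B|$, then $\operatorname{rank}D=\operatorname{rank}D_B+1$.*

*Proof.* The difference of the ranks is the dimension of the space of codewords supported in $B$. Subtracting a suitable multiple of $B$ from such a word makes its weight less than $|B|$, so the result is zero. ∎

**Necessary condition** [7, Theorem 3.3, stated there for $q\ge4$]. *Let $q\ge3$ be a power of $p$, let $n\ge2$, and let $D$ be an affine resolvable 2-$(q^n,q^{n-1},\lambda)$ design with $\lambda=(q^{n-1}-1)/(q-1)$. Suppose that $\operatorname{rank}D=\operatorname{rank}D_B+1$. Restrict the row code of $D_B$ to the blocks that meet $B$, and group these blocks by their intersection with $B$. Then the code has at least $(p-1)\binom{q^{n-1}}2$ words of weight $2q^{n-1}$ whose supports are unions of groups.*

For a good block in the sense of [7], these groups are the parallel classes of the resolution used there.

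*Proof.* The replication number is $r=q\lambda+1$. As in (5), the difference of the rows of two points of $B$ lies in the row space of $D_B$. It vanishes on the blocks disjoint from $B$, is constant on each group, and has weight $2(r-\lambda)=2q^{n-1}$.

Since $r>3\lambda$, each of any four points lies on a block avoiding the other three. So any four rows are linearly independent. Distinct unordered pairs of points therefore give non-proportional differences, and each difference has $p-1$ nonzero multiples. ∎
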